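\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fd}{\mathfrak d}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\operatorname{mod}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-rational Poincar\'e series for map germs]
{Non-rational Poincar\'e series for the moduli of map germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the moduli of jets of map germs under left-right equivalence along a branch of finite codimension. For every large $l$ and every $m$ that is large in terms of $l$, we construct a finite jet $(\K^m,0)\to(\K^{m+l},0)$, $\K=\mathbb R$ or $\mathbb C$, all of whose extensions have a non-rational Poincar\'e series of moduli. Up to a rational function, the series counts the lattice points on a paraboloid. This gives a negative answer to Arnold's Problem 1994-24 for smooth mappings, whether the number of moduli is read as the codimension of the orbit or as the modality.
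\end{abstract}

\maketitle

\section{Introduction}

Cartan's method of moving frames finds the invariants of a geometric object by spending the parameters of a transformation group, one order after another, on the simplification of its jets. In the equivariant form of the method, due to Fels, Olver and Pohjanpelto \cite{FO,OP}, this procedure amounts to constructing a normal form. Some Taylor coefficients are given fixed values, and the remaining ones are the invariants \cite{Olver}. The \emph{recurrence formula} tells which coefficients can be fixed, and it requires only linear algebra.

Sabzevari uses this scheme for five-dimensional CR manifolds \cite{Sab}. He divides the problem into \emph{branches}, each defined by finitely many conditions of low order. On a given branch he reads off from the recurrence relations whole infinite families of coefficients that can be normalized, without ever solving for the group parameters. In each branch that he completes, the surviving coefficients follow a regular pattern from some order on. Patterns of this kind also underlie the convergence theorem of \cite{OSV}.

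Arnold asked whether such regularity is the rule. Let $s_k(f)$ be the number of moduli of the $k$-jet of an object $f$, and form the \emph{Poincar\'e series}
\[
M_f(\tau)=\sum_{k\geq 1}s_k(f)\,\tau^k .
\]
Problem 1994-24 of \cite{Arnold} asks whether, in the local problems of analysis, $M_f$ is rational for all $f$ outside a subset of infinite codimension in the space of Taylor series. One of the problems named there is the classification of smooth map germs under diffeomorphisms of the source and the target. This is the case we treat.

The published answers are positive and concern generic points. Explicit rational series were computed for metrics by Shmelev \cite{Shmelev} and for connections by Dubrovskiy \cite{Dub}; see also \cite{AZ}. Sarkisyan \cite{Sar} proved rationality on an open domain of the jet space for any Lie pseudo-group. Kruglikov and Lychagin \cite{KL} proved it on the open stratum of an algebraic differential equation with a transitive algebraic action, and \cite{Kruglikov} surveys the subject. Arnold's question also covers every degenerate stratum of finite codimension, and these theorems do not reach such strata. For mappings, $s_k(f)$ is eventually constant when $f$ is finitely determined \cite{Mather3}. So the answer is positive in the semi-nice dimensions of du Plessis and Wall \cite{duP,Wall}, where finite determinacy holds outside a set of infinite codimension. We know of no earlier answer in the other dimensions.

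Our aim is to show that the answer there can be negative. We count the surviving coefficients on a specially built branch and find that they are indexed in part by the solutions of a quadratic Diophantine equation. Several ingredients are classical. Pencils of quadrics are a source of moduli for map germs in Mather's work \cite{Mather6}. The ring $\cR$ of \S\ref{sec-prelim} is a pinching in the sense of Ferrand \cite{Ferrand}. Euler operators have long been used to encode Diophantine equations in linear differential equations; see \cite{DL}. That non-Noetherian filtrations can have irregular Hilbert functions is known from \cite{CS}. The difficulty here is that the linearized left-right action is linear over the functions on the target, so no differential operator is visible in it. We produce one, and we show that it survives \emph{every} perturbation of high order.

The paper is organized as follows. Section \ref{sec-frames} expresses the number of moduli through the recurrence formula. Section \ref{sec-prelim} prepares a family of fat points. In Section \ref{sec-branch} we construct the branch and prove that one obstruction to normalization persists on all of it. In Section \ref{sec-count} we count the coefficients that cannot be normalized.

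To state the result, put
\begin{equation}\label{P}
P(\alpha)=(\alpha_1-\alpha_2)^2+(\alpha_2-\alpha_3)^2-|\alpha|,
\qquad
\rho(k)=\#\{\alpha\in\mathbb N^3:\ |\alpha|=k,\ P(\alpha)=0\},
\end{equation}
where $0\in\mathbb N$ and $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. As in \cite{KL}, $s_k(f)$ is the codimension of the orbit of the jet $j^kf$. We write $\md_k(f)$ for the modality of this jet.

\begin{Theorem}\label{main}
Let $\K=\mathbb R$ or $\mathbb C$. There is an integer $l_0$ such that, for every $l\geq l_0$ and every $m$ sufficiently large in terms of $l$, there are an integer $r$ and a polynomial map $f^1:(\K^m,0)\to(\K^{m+l},0)$ with rational coefficients that have the following property. For every smooth, analytic or formal germ $f$ with $j^rf=j^rf^1$ there is a quasi-polynomial $Q_f$ for which the following table holds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
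\hline
{\rm Number of moduli} & {\rm Germs} & {\rm Value for large $k$}\\
\hline
$s_k(f)$ & {\rm all such} $f$ & $Q_f(k)+\rho(k+1)$\\
\hline
$\md_k(f)$ & {\rm generic such} $f$ & $Q_f(k)+\rho(k+1)+O(1)$\\
\hline
\end{tabular}
\end{center}
Here generic means that the Taylor coefficients of order $>r$ are algebraically independent over $\mathbb Q$. In both rows the Poincar\'e series is not rational and has the unit circle as a natural boundary. In neither row do the germs lie in a set of infinite codimension.
\end{Theorem}

We have not tried to make the dimensions small, and we do not determine all the pairs of dimensions in which rationality fails.

\section{Moving frames and numbers of moduli}\label{sec-frames}

Only Taylor series matter, so we work formally. Let $\cO_m$ be the ring of formal power series in $m$ variables over $\K$, with maximal ideal $\fm$. The maximal ideal of $\cO_n$ is $\fm_n$.

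\subsection{Moduli}
Let $J^k$ be the space of $k$-jets of germs $(\K^m,0)\to(\K^n,0)$. The algebraic group of pairs of $k$-jets of origin-preserving diffeomorphisms of the source and the target acts on $J^k$, and $s_k(f)$ is the codimension of the orbit of $j^kf$. The modality is
\[
\md_k(f)=\min_U\,\max_i\,(\dim U_i-i).
\]
Here $U$ runs over the neighborhoods of $j^kf$, and $U_i$ is the set of points of $U$ whose orbit has dimension $i$. A set of Taylor series has \emph{infinite codimension} if its image in $J^k$ lies in an algebraic set whose codimension tends to infinity with $k$. By a \emph{branch} we mean the set of all germs with a prescribed $r$-jet. It has finite codimension.

\subsection{Recurrence formula}
A vector field $\xi$ on the source and a vector field $\eta$ on the target change $f$ infinitesimally by $\eta\circ f-df\cdot\xi$. The group terms of the recurrence formula are the Taylor coefficients of this expression, with those of $\xi$ and $\eta$ replaced by Maurer--Cartan forms. The rank of this linear system up to order $k$ is the number of coefficients that can be normalized, and $s_k(f)$ coefficients remain. In Mather's terms \cite{Mather3},
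\[
s_k(f)=\dim \frac{\fm\cO_m^n}{T_0f+\fm^{k+1}\cO_m^n},
\qquad
T_0f=df(\fm\cO_m^m)+(f^*\fm_n)^n .
\]

We shall use germs of the form
\[
f(u,x)=(u,F(u,x)),\qquad u\in\K^q,\quad F=(F_1,\dots,F_p).
\]
For these put $\Theta=\cO_m^p$, with standard basis $\be_1,\dots,\be_p$, and
\begin{equation}\label{TF}
TF=\sum_j\cO_m\frac{\partial F}{\partial x_j}
+\sum_j (f^*\cO_n)\,\be_j+\sum_i (f^*\cO_n)\frac{\partial F}{\partial u_i},
\qquad N=\Theta/TF .
\end{equation}
Then $N$ is an $\cO_n$-module. Let $N_k$ be the image of $\fm^k\Theta$ in $N$.

\begin{Lemma}\label{lem-reduce}
The difference $s_k(f)-\dim N/N_{k+1}$ is constant for large $k$.
\end{Lemma}

\begin{proof}
The space $T_0f$ has finite codimension in $Tf=df(\cO_m^m)+(f^*\cO_n)^n$. Hence the dimension of $(Tf+\fm^{k+1}\cO_m^n)/(T_0f+\fm^{k+1}\cO_m^n)$ is bounded. It is nondecreasing in $k$, so it is eventually constant. Next consider the $\cO_m$-linear surjection
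\[
\cO_m^q\oplus\cO_m^p\to\Theta,\qquad (g',g)\mapsto g-\partial_uF\cdot g' .
\]
Its kernel lies in $Tf$. It maps $Tf$ onto $TF$ and $\fm^{k+1}\cO_m^n$ onto $\fm^{k+1}\Theta$.
\end{proof}

\begin{Remark}
Suppose that the lowest homogeneous parts of the components of $f$ have no common complex zero except the origin. Then $\bigoplus N_k/N_{k+1}$ is a finitely generated graded module over the polynomial ring of the target, so $M_f$ is rational by the Hilbert--Serre theorem. A counterexample must therefore have a nontrivial base locus.
\end{Remark}

\section{Preliminary materials}\label{sec-prelim}

All the objects in this section are defined over $\mathbb Q$.

\subsection{A pencil of quadrics}
Let $A$ be the vector space with basis $1,a_1,\dots,a_7,b_1,b_2$, and let $\fn$ be the span of the last nine vectors. For $t\in\K^7$, let $A_t$ be the local algebra on $A$ with unit $1$ and
\[
a_ia_j=\delta_{ij}(b_1+t_ib_2),\qquad b_1\fn=b_2\fn=0 .
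\]
Thus $\fn^3=0$. When no subscript is written, $A$ carries the product given by
\[
t^0=(1,-1,2,-2,3,-3,0).
\]
Let $\lambda_1,\lambda_2:A\to\K$ be the coefficients of $b_1$ and $b_2$.

Let $\fd$ be the $15$-dimensional space of endomorphisms of $A$ spanned by the following maps: the Euler map $1\mapsto0$, $a_i\mapsto a_i$, $b_j\mapsto 2b_j$, and the maps that kill $1,b_1,b_2$ and send each $a_i$ into $\langle b_1,b_2\rangle$.

\begin{Lemma}\label{lem-der}
The elements of $\fd$ are derivations of every $A_t$. Every derivation of $A=A_{t^0}$ lies in $\fd$.
\end{Lemma}

\begin{proof}
The first statement is immediate. Let $D$ be a derivation of $A$, and write $Da_i\equiv c_i+\sum_jM_{ij}a_j$ modulo $\langle b_1,b_2\rangle$. For $i\neq j$,
\[
0=D(a_ia_j)=c_ia_j+c_ja_i+M_{ij}a_j^2+M_{ji}a_i^2 .
\]
The four vectors on the right are independent, so $c_i=M_{ij}=0$. Then $D(a_i^2)=2M_{ii}a_i^2$. So $D$ has seven distinct eigenlines in the plane $\langle b_1,b_2\rangle$, and all the $M_{ii}$ are equal.
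\end{proof}

\subsection{Lattice points on a paraboloid}
Let $\cD=\{\alpha\in\mathbb N^3: P(\alpha)=0\}$.

\begin{Lemma}\label{lem-arith}
\begin{enumerate}
\item On $\cD$ we have $\min_i\alpha_i\to\infty$ as $|\alpha|\to\infty$.
\item A line with direction $(-1,1,0)$ contains at most two points of $\cD$.
\item The sequence $\rho(k)$ is unbounded, and $\sum_{k\leq K}\rho(k)=O(K)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $\cD$ we have $|\alpha_i-\alpha_j|\leq2\sqrt{|\alpha|}$, which gives (1). On a line as in (2), $P$ is a quadratic polynomial with leading coefficient $5$.

A point of $\cD$ is determined by the pair $(\alpha_1-\alpha_2,\alpha_2-\alpha_3)$, which lies on the circle of radius $\sqrt{|\alpha|}$. This gives the bound in (3). Finally, if $i,j\in\mathbb Z$ and $\kappa=i^2+j^2$, then
\[
(3\kappa+2i+j,\ 3\kappa-i+j,\ 3\kappa-i-2j)
\]
is a point of $\cD$ with $|\alpha|=9\kappa$. So $\rho(9\kappa)$ is at least the number of representations of $\kappa$ as a sum of two squares, which is unbounded.
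\end{proof}

\subsection{A family of fat points}
Let $B=\K[x]$ be the polynomial ring in the following $57$ variables $x=(z,y)$:
\begin{itemize}
\item $z_1,z_2,z_3$, of weight $1$;
\item $y_{\beta,a}$, of weight $2$, where $\beta\in\mathbb N^3$, $|\beta|=2$, and $a\in\{a_1,\dots,a_7,b_1,b_2\}$.
\end{itemize}
We abbreviate $y_i=y_{(2,0,0),a_i}$ and $y_*=y_{(2,0,0),b_1}$.

Let $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ have weight $1$, and give $A$ weight $0$. The elements $c_1=a_1+a_2$ and $c_2=a_3+a_4$ satisfy $c_1^2=c_2^2=2b_1$ and $c_1c_2=0$. Define a graded homomorphism $\iota:B\to\K[\zeta]\otimes A$ by
\begin{gather*}
\iota z_1=\zeta_1\exp(c_1-b_1),\quad
\iota z_2=\zeta_2\exp(c_2-c_1-b_1),\quad
\iota z_3=\zeta_3\exp(-c_2-b_1),\\
\iota y_{\beta,a}=\zeta^\beta a .
\end{gather*}
Expanding the exponential gives
\begin{equation}\label{euler}
\iota(z^\alpha)=\zeta^\alpha\big(1+(\alpha_1-\alpha_2)c_1+(\alpha_2-\alpha_3)c_2+P(\alpha)\,b_1\big).
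\end{equation}
So on $\K[z]$ the map $\lambda_1\iota$ is an Euler-type differential operator with eigenvalues $P(\alpha)$, and $\lambda_2\iota$ is zero. Let
\[
\cR=\K\oplus\bigoplus_{w\geq3}\{h\in B_w:\ \iota h\in\K[\zeta]\}.
\]

\begin{Lemma}\label{lem-iota}
\begin{enumerate}
\item For $w\geq2$, the elements of $B_w$ of degree at most $1$ in $y$ are mapped by $\iota$ onto $\K[\zeta]_w\otimes A$. In particular $\iota\cR_w=\K[\zeta]_w$ for $w\geq3$.
\item The algebra $\cR$ is finitely generated, and $B$ is a finite $\cR$-module.
\end{enumerate}
\end{Lemma}

\begin{proof}
For fixed $\alpha$ and $\beta$, the elements $\iota(z^\alpha y_{\beta,a})$ span $\zeta^{\alpha+\beta}\fn$. Also $\iota(z^\alpha)\equiv\zeta^\alpha$ modulo $\fn$. This proves (1).

For (2), choose $h\in\cR_3$ with $\iota h=\zeta_j^3$. Then $(z_j^3-h)^3$ lies in $\ker\iota$, hence in $\cR$. The same holds for $y_{\beta,a}^3$. So $B$ is integral over $\cR$, and the Artin--Tate lemma \cite[Proposition 7.8]{AM} applies.
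\end{proof}

\section{Construction of the branch}\label{sec-branch}

\subsection{Weight zero}
Choose homogeneous generators $F^0_3,\dots,F^0_p$ of $\cR$ with rational coefficients, and let $d_3,\dots,d_p\geq3$ be their weights. Repetitions are allowed, so $p$ can be any large integer. Choose an integer $e\geq6$ with $e\geq d_j$ for all $j\geq3$, and put
\[
F^0_1=F^0_2=0,\qquad d_1=d_2=e .
\]
Give the variables $u_1,\dots,u_q$ weight $1$, and put $\iota u_i=0$. For a monomial $h$, the \emph{weight} of $h\be_j$ is $\operatorname{wt}(h)-d_j$. Let $\Theta^w$ be the space of elements of $\Theta$ all of whose terms have weight at least $w$. We write $g_{[w]}$ for the component of $g$ of weight $w$.

Define $\lambda:A^p\to\K$ by applying $\lambda_1$ to the first entry, applying $\lambda_2$ to the second, and adding. Put
\[
\phi=\lambda\circ\iota:\ \K[u,x]^p\longrightarrow\K[\zeta].
\]
The map $\phi$ sends elements of weight $w$ to forms of degree $w+e$.

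Let $V$ be the finite-dimensional space of those $g\in B^p$ of weight $-1$ that satisfy $\phi(g)=0$. Since $d_j-1\geq2$, Lemma \ref{lem-iota} shows that
\begin{equation}\label{V}
\iota V\ \text{ is the whole weight $-1$ part of }\ \K[\zeta]\otimes\ker\lambda .
\end{equation}
Consider also the following elements of weight $-2$:
\[
h_\nu=z_1^{e-4-\nu}z_2^\nu\, y_*\,\be_1,\qquad
\phi(h_\nu)=\zeta^{\eta_\nu},\qquad \eta_\nu=(e-2-\nu,\nu,0),\qquad \nu=0,1,2 .
\]
Fix a rational basis of $V$ and any $q\geq3\dim V$. Attach to each $u_i$ a basis vector $g_i$ and an index $\nu_i\in\{0,1,2\}$, in such a way that every pair consisting of a basis vector and an index occurs. Our \emph{model} is
\begin{equation}\label{model}
\widehat F=F^0(x)+\sum_{i=1}^q\Big(u_i\,g_i+\tfrac12u_i^2\,h_{\nu_i}\Big),
\qquad \widehat f=(u,\widehat F).
\end{equation}
The vector $\widehat F$ has weight $0$. The dimensions are $m=57+q$ and $n=p+q$. So $l=n-m=p-57$ can be any large integer, and then $m$ can be any large integer.

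Let $S$ be the polynomial ring of the target, graded by the weights $1$ and $d_j$. It acts on $\K[u,x]$ through $\widehat f$. By Lemma \ref{lem-iota}(2) and the graded Nakayama lemma, $\K[u,x]$ is a finite $S$-module. Let $\widehat T\subset\K[u,x]^p$ be defined by \eqref{TF} for $\widehat F$, with polynomial coefficients. We write $\fu$ for the ideal generated by $u_1,\dots,u_q$. These are functions both on the source and on the target.

\begin{Lemma}\label{lem-model}
Every homogeneous $g\in\K[u,x]^p$ of weight $w\geq2$ with $\phi(g)=0$ lies in $\widehat T+\fu\,\K[u,x]^p$.
\end{Lemma}

\begin{proof}
We may assume that $g\in B^p$. Modulo $\fu$, the space $\widehat T$ contains $\cR^p+\sum\cR g_i$. The graded module $\K[\zeta]\otimes\ker\lambda$ is generated in weights $\leq-3$. So \eqref{V} gives $\iota g=\sum\chi_i\,\iota g_i$ with $\chi_i\in\K[\zeta]_{w+1}$. Lift each $\chi_i$ to $\widetilde\chi_i\in\cR_{w+1}$. The entries of $g-\sum\widetilde\chi_ig_i$ lie in $\ker\iota$ and have weight at least $3$. Hence they lie in $\cR$.
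\end{proof}

\subsection{Positive weights}
One checks at once that $\phi$ kills $\widehat T$, so $\phi$ is an obstruction to normalization for the model. We now add terms of positive weight that make this obstruction stable. Put
\[
(\gamma_4,\gamma_5,\gamma_6,\gamma_7)=z_1^e\,(1,z_1,z_2,z_3).
\]
Determine $\gamma_1,\gamma_2,\gamma_3\in\mathbb Q[z]$ from the Vandermonde system
\begin{equation}\label{vdm}
\sum_{i=1}^7\gamma_i=\sum_{i=1}^7t^0_i\gamma_i=\sum_{i=1}^7(t_i^0)^2\gamma_i=0 .
\end{equation}
For a rational number $\sigma$, to be fixed below, let
\begin{equation}\label{F1}
F^1=\widehat F+\sum_{i=1}^7\gamma_i(z)\,y_i^2\,(\be_2-t_i^0\be_1)
+\sigma\Big(\sum_{i=1}^q u_i^2\Big)z_1^{e-2}y_*\,\be_1,
\qquad f^1=(u,F^1).
\end{equation}
The added terms lie in $\Theta^1$.

Let $\cE=\K^q\oplus A^{57}\oplus\K^p$. We write its points as $v=(u,x,Y)$, so that $x$ now has entries in $A$. For a polynomial map $F$, a covector $\mu\in(A^p)^*$ and $t\in\K^7$, define
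\[
\Psi(v;t)=F(u,x)-Y\in A_t^p,\qquad \Phi(v,\mu;t)=\mu\big(\Psi(v;t)\big).
\]
Here $F(u,x)$ is evaluated in the algebra $A_t$, and scalars are identified with multiples of $1$. For fixed $t$, the critical points of $\Phi$ in $(v,\mu)$ are the solutions of
\begin{equation}\label{crit}
\Psi=0,\qquad \mu\circ d_v\Psi=0 .
\end{equation}
They are of interest for the following reason.

\begin{Lemma}\label{lem-crit}
Let $(v,\mu,t)$ solve \eqref{crit} over a field containing $\K$. Then the functional $g\mapsto\mu(g(u,x))$ kills all the elements of $TF$ whose coefficients in \eqref{TF} are polynomials.
\end{Lemma}

\begin{proof}
For a polynomial $h$ on the source, the value of $h\,\partial F/\partial x_j$ is the derivative of $\Psi$ when $x_j$ is varied by $h(u,x)\in A_t$. For a polynomial $\chi$ on the target, the value of $\chi\circ f$ is the scalar $\chi(u,Y)$, because $\Psi=0$. The values of $\be_j$ and $\partial F/\partial u_i$ are, up to sign, the derivatives of $\Psi$ in $Y_j$ and $u_i$.
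\end{proof}

The equations \eqref{crit} are not independent. For $D\in\fd$ write $Dv=(0,Dx,0)$. Since $D$ is a derivation of $A_t$,
\begin{equation}\label{gauge}
d_v\Psi(Dv)=D\Psi .
\end{equation}
Let $\cE'\subset\cE$ be the subspace of codimension $15$ on which the entries $y_1,\dots,y_7$ have no $b_1$- or $b_2$-component and $y_1$ has no $a_1$-component. We consider the \emph{reduced system}
\begin{equation}\label{red}
\Psi=0,\qquad \mu\circ d_v\Psi\,|_{\cE'}=0
\end{equation}
in the unknowns $(v,\mu,t)$. By \eqref{gauge}, a solution of \eqref{red} solves \eqref{crit} whenever $\cE=\cE'\oplus\fd v$.

For $\zeta\in\K^3$, let $v(\zeta)$ be the point with $u=0$, $x=(\iota x)(\zeta)$ and $Y=(\iota F^0)(\zeta)$. Its entry $y_i$ is $\zeta_1^2a_i$. Hence $\cE=\cE'\oplus\fd v(\zeta)$ when $\zeta_1\neq0$.

\begin{Lemma}\label{lem-jac}
Let $F=F^1$. For every $\zeta$, the triple $(v(\zeta),\lambda,t^0)$ solves \eqref{crit}. For a suitable $\sigma\in\mathbb Q$, the equations \eqref{red} have linearly independent differentials at this triple when $\zeta=\zeta^0:=(1,1,1)$.
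\end{Lemma}

\begin{proof}
\emph{The triple is a solution.} For $\widehat F$ this follows from four facts: $\iota F^0$ has scalar entries, the first two entries of $\widehat F$ vanish at $u=0$, $\phi(g_i)=0$, and $\lambda$ kills scalars. The last term of \eqref{F1} vanishes to second order at $u=0$.

It remains to treat the middle term of \eqref{F1}. Its value at $v(\zeta)$ is
\[
\zeta_1^4\sum_i\gamma_i(\zeta)\,(b_1+t^0_ib_2)\,(\be_2-t_i^0\be_1),
\]
which is zero by \eqref{vdm}. Its derivatives in $z$ vanish for the same reason. Its derivative in $y_i$ lies in $a_iA\,(\be_2-t_i^0\be_1)$. This is killed by $\lambda$, since $a_iA=\langle a_i,\ b_1+t_i^0b_2\rangle$.

The group $\exp\fd$ acts by automorphisms of every $A_t$. So for $t=t^0$ we obtain a family of critical points
\[
\Sigma:\quad \big(\exp(D)\,v(\zeta),\ c\,\lambda\circ\exp(-D)\big),
\qquad \zeta\in\K^3,\quad c\in\K,\quad D\in\fd ,
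\]
where $\exp(D)$ acts on the entries in $A$. From now on we work at the point $\zeta=\zeta^0$, $c=1$, $D=0$. Put
\[
L=d_v\Psi,\qquad H=\lambda\circ d_v^2\Psi .
\]
Let $W\subset\cE$ be the span of the vectors $\partial v/\partial\zeta_j$ and of $\fd v$. Let $\pi:B\to A$ be $\iota$ followed by evaluation at $\zeta^0$. The map $L$ does not depend on $\sigma$.

\smallskip
\emph{Step 1: the image of $L$ is $\ker\lambda$.} We know that $\lambda L=0$. The image contains the derivatives $\pi(g_i)$ in the directions $u_i$. These span $\ker\lambda$ by \eqref{V}.

\smallskip
\emph{Step 2: $W$ is the set of vectors in $\ker L$ whose $u$-component is zero.} One inclusion is clear. Conversely, let $(0,\dot x,\dot Y)\in\ker L$. Let $\partial:B\to A$ be the derivation over $\pi$ with $\partial x=\dot x$. The entries $3,\dots,p$ of the equation $L(0,\dot x,\dot Y)=0$ say that $\partial F^0_j\in\K$. Hence $\partial\cR\subset\K$.

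Let $h\in\ker\iota$, and let $b\in B$ have only terms of weight at least $3$. Then $bh\in\cR$, so $\pi(b)\,\partial h\in\K$. Since $\pi(b)$ can be any element of $A$, we get $\partial h=0$. Thus $\partial$ descends to $\iota B$. It then extends to the localization
\[
(\iota B)[\zeta_1^{-3}]=\K[\zeta,\zeta_1^{-1}]\otimes A .
\]
On $A$ it is a derivation, so it lies in $\fd$ by Lemma \ref{lem-der}. On $\K[\zeta,\zeta_1^{-1}]$ it takes values in $\K$, because it does so on all forms of degree at least $3$. So $\dot x$ is the $x$-component of a vector of $W$. As $\dot Y$ is determined by $\dot x$, Step 2 follows.

\smallskip
\emph{Step 3: the choice of $\sigma$.} A vector $(\dot v,\dot\mu)$ tangent to $\Sigma$ satisfies
\begin{equation}\label{hess}
L\dot v=0,\qquad \dot\mu\circ L+H(\dot v,\cdot)=0 .
\end{equation}
Hence $W$ lies in the radical of the restriction of $H$ to $\ker L$. By Step 2, the $u$-component embeds $\ker L/W$ in $\K^q$ as a subspace defined over $\mathbb Q$. The last term of \eqref{F1} contributes to $H$ the standard scalar product of the $u$-components, multiplied by $2\sigma$. This scalar product is nondegenerate on every rational subspace. So for all but finitely many $\sigma$ the radical is exactly $W$. We fix such a rational $\sigma$.

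\smallskip
\emph{Step 4: independence.} The equations \eqref{red} say that the derivatives of $\Phi$ along $\cE'\oplus(A^p)^*$ vanish. A linear relation among their differentials is therefore a vector $X=(\dot v,\dot\mu)$, with $\dot v\in\cE'$, that satisfies \eqref{hess} and also
\begin{equation}\label{tder}
X\big(\partial\Phi/\partial t_i\big)=0\qquad\text{for all } i .
\end{equation}
By \eqref{hess} and Step 3 we have $\dot v\in W$. So $X$ differs from a tangent vector of $\Sigma$ by a vector $(0,\dot\mu')$ with $\dot\mu'\circ L=0$. By Step 1, $\dot\mu'$ is a multiple of $\lambda$. Thus $X$ is itself tangent to $\Sigma$. Let it correspond to a variation $(\dot\zeta,\dot c,\dot D)$ of the parameters.

For every $t$, the function $\Phi(\cdot,\cdot\,;t)$ is invariant under $\exp\fd$. In $A_t$ the entry $y_i$ of $v(\zeta)$ has square $\zeta_1^4(b_1+t_ib_2)$. Therefore, on $\Sigma$,
\[
\Phi=c\,\zeta_1^4\sum_i\gamma_i(\zeta)\,(t_i-t_i^0),
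\qquad
\Big(\frac{\partial\Phi}{\partial t_4},\dots,\frac{\partial\Phi}{\partial t_7}\Big)
=c\,\zeta_1^{e+4}\,(1,\zeta_1,\zeta_2,\zeta_3).
\]
The last expression is a local diffeomorphism in $(c,\zeta)$ at $(1,\zeta^0)$. So \eqref{tder} gives $\dot c=0$ and $\dot\zeta=0$. Then $\dot v=\dot Dv$ lies in $\cE'\cap\fd v=0$. Since $\dim\fd v=15$, we get $\dot D=0$, and so $X=0$.
\end{proof}

\subsection{Persistence along the branch}
We use the Newton--Hensel lemma in the following standard form; see \cite[Chapter III]{Tougeron}. Let $K$ be a field, and consider $a$ polynomial equations over $K[[\eps]]$ in at least $a$ unknowns. Suppose that, at some point with coordinates in $K[[\eps]]$, an $a\times a$ minor of the Jacobian matrix has order $\kappa$ in $\eps$, and the equations hold modulo $\eps^{2\kappa+e}$. Then there is an exact solution congruent to that point modulo $\eps^e$.

\begin{Theorem}\label{th-persist}
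There is an integer $r\geq\deg F^1$ such that every formal map $F$ with $j^rF=j^rF^1$ satisfies $F-\widehat F\in\Theta^1$ and
\[
g\in TF\cap\Theta^w\quad\Longrightarrow\quad\phi(g_{[w]})=0 .
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{lem-jac}, some maximal minor of the Jacobian matrix of \eqref{red} for $F^1$, evaluated at $(v(\zeta),\lambda,t^0)$, is a nonzero polynomial $J(\zeta)$. Let $K=\K(\zeta)$, and let $\kappa$ be the order of $J(\eps\zeta)\in K[[\eps]]$. Put
\[
r=\max(\deg F^1,\ 2\kappa+e+2).
\]
Since $r>e$, we have $F-\widehat F\in\Theta^1$.

Write $g$ in the form \eqref{TF}. Truncating $F$ and the coefficients at a high enough order does not change $g$ modulo $\Theta^{w+1}$. So we may assume that all of them are polynomials.

At the point $(v(\eps\zeta),\lambda,t^0)$, the entries of $u$ and $x$ are divisible by $\eps$. Replacing $F^1$ by $F$ therefore changes the equations \eqref{red} by $O(\eps^r)$ and their Jacobian matrix by $O(\eps^{r-1})$. In particular the minor still has order $\kappa$. By the Newton--Hensel lemma, the system \eqref{red} for $F$ has a solution $(v,\mu,t)$ over $K[[\eps]]$ congruent to that point modulo $\eps^e$. It satisfies
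\begin{equation}\label{approx}
\begin{gathered}
u=O(\eps^2),\qquad x_j=\eps^{\operatorname{wt}(x_j)}\big(\iota x_j+O(\eps)\big),\\
\mu=\lambda+O(\eps^e),\qquad t=t^0+O(\eps).
\end{gathered}
\end{equation}
In particular $y_i=\eps^2(\zeta_1^2a_i+O(\eps))$, so $\cE=\cE'\oplus\fd v$ over the field $K((\eps))$. Hence the solution satisfies \eqref{crit}, and Lemma \ref{lem-crit} gives $\mu(g(u,x))=0$.

On the other hand, by \eqref{approx} the $j$-th entry of $g(u,x)$ is $\eps^{w+d_j}$ times the $j$-th entry of $\iota g_{[w]}$, up to $O(\eps^{w+d_j+1})$. The covector $\lambda$ involves only the first two entries, for which $d_j=e$. The covector $\mu-\lambda$ is $O(\eps^e)$, and every $d_j$ is at least $1$. Therefore
\[
0=\mu\big(g(u,x)\big)=\eps^{w+e}\big(\phi(g_{[w]})+O(\eps)\big).\qedhere
\]
\end{proof}

\section{Normalization along the branch}\label{sec-count}

Let $f$ be any germ with $j^rf=j^rf^1$. We take the first $q$ components of $f$ as new source coordinates $u$. This changes neither $s_k(f)$ nor the $r$-jet. So we may assume that $f=(u,F)$ with $j^rF=j^rF^1$.

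We compare the filtration $N_k$ of $N=\Theta/TF$ by ordinary order with the filtration by weight. Let $N^w$ be the image of $\Theta^w$ in $N$. All variables have weight $1$ or $2$, and $1\leq d_j\leq e$. Hence
\begin{equation}\label{sandwich}
N^{2k}\subset N_k\subset N^{k-e}.
\end{equation}

Let $G=\bigoplus_w N^w/N^{w+1}$. It is the quotient of $\K[u,x]^p$ by the graded $S$-submodule formed by the lowest weight components of the elements of $TF$. This submodule contains $\widehat T$, because $F-\widehat F\in\Theta^1$. It is killed by $\phi$, by Theorem \ref{th-persist}. So Lemmas \ref{lem-iota}(1) and \ref{lem-model} show that $\phi$ induces isomorphisms
\begin{equation}\label{iso}
(G/\fu G)_w\;\cong\;\K[\zeta]_{w+e}\qquad(w\geq2).
\end{equation}
Moreover $G$ is a finitely generated graded $S$-module. By the Hilbert--Serre theorem, $\dim N/N^w$ is a quasi-polynomial for large $w$.

The discrepancy between the two filtrations is measured by
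\[
C=\bigoplus_{k\geq0}C_k,\qquad C_k=N^{k-e}/N_k .
\]
This is a graded $\K[u]$-module with finite-dimensional components, and
\begin{equation}\label{split}
\dim N/N_k=\dim N/N^{k-e}+\dim(C/\fu C)_k+\dim(\fu C)_k .
\end{equation}
We examine $C$ order by order in $u$.

\subsection{Order zero}

\begin{Lemma}\label{lem-zero}
For $k\geq e+1$,
\begin{equation}\label{absorb}
N^{k-e+1}\subset N_k+\fu N^{k-e}.
\end{equation}
For $k\geq e+2$, the map $\phi$ induces an isomorphism
\[
(C/\fu C)_k\;\cong\;\K[\zeta]_k\big/\big\langle\zeta^\alpha:\ |\alpha|=k,\ \alpha\notin\cD\big\rangle .
\]
In particular $\dim(C/\fu C)_k=\rho(k)$ for these $k$.
\end{Lemma}

\begin{proof}
Let $w\geq k-e+1$. By \eqref{iso} and Lemma \ref{lem-iota}(1), each element of $N^w$ is congruent modulo $\fu N^{w-1}+N^{w+1}$ to the class of some $h\be_1$, where $h\in B_{w+e}$ has degree at most $1$ in $y$. Such an $h$ has ordinary order at least $w+e-1\geq k$. Thus
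\[
N^w\subset N_k+\fu N^{k-e}+N^{w+1}.
\]
Iterating this inclusion and using \eqref{sandwich} gives \eqref{absorb}.

By \eqref{absorb}, the space $(C/\fu C)_k=N^{k-e}/(N_k+\fu N^{k-e-1})$ is the quotient of $(G/\fu G)_{k-e}$ by the image of $N_k$. That image is spanned by the monomials of weight $k-e$ in $\fm^k\Theta$. These are the elements $h\be_j$ with $d_j=e$, where $h$ is a monomial of degree $k$ in $u$ and $z$ alone. By \eqref{euler}, $\phi$ kills all of them except possibly the $z^\alpha\be_1$, and $\phi(z^\alpha\be_1)=P(\alpha)\zeta^\alpha$.
\end{proof}

\subsection{Order one}
Write $[\alpha]\in C/\fu C$ for the class that corresponds to $\zeta^\alpha$ in Lemma \ref{lem-zero}. It is zero unless $\alpha\in\cD$. The quadratic terms of \eqref{model} were included so that these classes do not propagate to higher orders in $u$.

\begin{Lemma}\label{lem-one}
The $\K[u]$-module $\fu C$ is finitely generated.
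\end{Lemma}

\begin{proof}
By the graded Nakayama lemma, it suffices to show that $(\fu C/\fu^2C)_k=0$ for large $k$. This space is spanned by the products $u_i[\alpha]$ with $|\alpha|=k-1$ and $\alpha\in\cD$. Fix such $i$ and $\alpha$.

By Lemma \ref{lem-arith}(1), for large $k$ the vector $\beta=\alpha-\eta_{\nu_i}$ lies in $\mathbb N^3$, and $|\beta|=k-e+1\geq3$. By Lemma \ref{lem-arith}(2), one of the three points $\beta+\eta_0$, $\beta+\eta_1$, $\beta+\eta_2$ is not in $\cD$. So we can choose $i'$ with
\[
g_{i'}=g_i,\qquad \beta+\eta_{\nu_{i'}}\notin\cD .
\]
By Lemma \ref{lem-iota}(1), there is a homogeneous $\chi\in S$ with $\iota(\chi\circ\widehat f\,)=\zeta^\beta$. From \eqref{model} and $F-\widehat F\in\Theta^1$ we get
\[
\frac{\partial F}{\partial u_i}-\frac{\partial F}{\partial u_{i'}}
\equiv u_ih_{\nu_i}-u_{i'}h_{\nu_{i'}}\pmod{\Theta^0}.
\]
After multiplication by $\chi\circ f$, the left side lies in $TF$. Hence the class of
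\[
u_i\,(\chi\circ f)\,h_{\nu_i}-u_{i'}\,(\chi\circ f)\,h_{\nu_{i'}}
\]
in $N$ lies in $N^{k-e+1}$. Applying \eqref{absorb} for $k$ and for $k-1$ gives
\[
N^{k-e+1}\subset N_k+\fu^2N^{k-e-1}.
\]
So this class vanishes in $(C/\fu^2C)_k$. The element $(\chi\circ f)h_\nu$ lies in $\Theta^{k-1-e}$ and represents $[\beta+\eta_\nu]$. Therefore, in $\fu C/\fu^2C$,
\[
u_i[\alpha]=u_{i'}[\beta+\eta_{\nu_{i'}}]=0 .\qedhere
\]
\end{proof}

By Lemma \ref{lem-one}, the last term of \eqref{split} is a polynomial in $k$ for large $k$. The first term is eventually a quasi-polynomial, and the middle term is $\rho(k)$. Together with Lemma \ref{lem-reduce}, this proves the first row of the table in Theorem \ref{main}.

\begin{Theorem}\label{th-count}
For every germ $f$ with $j^rf=j^rf^1$ there is a quasi-polynomial $Q_f$ such that
\[
s_k(f)=Q_f(k)+\rho(k+1)
\]
for all large $k$.
\end{Theorem}

The second row is a consequence.

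\begin{Corollary}\label{cor-mod}
If the Taylor coefficients of $f$ of order $>r$ are algebraically independent over $\mathbb Q$, then for $k\geq r$
\[
s_k(f)-\dim J^r\;\leq\;\md_k(f)\;\leq\; s_k(f).
\]
\end{Corollary}

\begin{proof}
Let $\delta=\dim J^k-s_k(f)$ be the dimension of the orbit of $j^kf$. All nearby orbits have dimension at least $\delta$, which gives the upper bound.

Let $W_k\subset J^k$ be the affine subspace of jets that extend $j^rf^1$. It has codimension $\dim J^r$. On $W_k$, the dimension of the orbit is the rank of a matrix whose entries are polynomials over $\mathbb Q$ in the coefficients of order $>r$. This rank is therefore maximal at $j^kf$. So a small neighborhood of $j^kf$ in $W_k$ consists of points whose orbits have dimension exactly $\delta$. Hence $\md_k(f)\geq\dim W_k-\delta$, which is the lower bound.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
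Let $\sigma_k$ stand for $s_k(f)$ in the first row and for $\md_k(f)$ in the second. In both cases $\sigma_k-Q_f(k)=\rho(k+1)+O(1)$.

An integer sequence of polynomial growth with a rational generating function is eventually a quasi-polynomial. So if $\sum\sigma_k\tau^k$ were rational, then $\sigma_k-Q_f(k)$ would eventually be a quasi-polynomial. By Lemma \ref{lem-arith}(3), this sequence is unbounded while the averages of its absolute values are bounded. No quasi-polynomial has both properties. Hence the series is not rational. It has integer coefficients and radius of convergence $1$, so the unit circle is a natural boundary by the P\'olya--Carlson theorem \cite{Carlson}.

Finally, for every $k\geq r$, the $k$-jets of the germs in either row are dense in $W_k$. The codimension of $W_k$ does not depend on $k$. So neither set of germs lies in a set of infinite codimension.
\end{proof}

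We return to normal forms. A coordinate cross-section of minimal order at $f$ leaves exactly $s_k(f)$ Taylor coefficients of order at most $k$ unnormalized. Call a set of coefficients a \emph{cone} if they belong to one component of the map and their multi-indices form a set $\beta_0+\mathbb N\beta_1+\dots+\mathbb N\beta_j$ with $\beta_1,\dots,\beta_j$ linearly independent. Counted by order, a cone has a rational generating function.

\begin{Corollary}
For no germ $f$ with $j^rf=j^rf^1$ is there a coordinate cross-section of minimal order whose unnormalized coefficients form a finite disjoint union of cones.
\end{Corollary}

Thus the regular patterns found on the completed branches in \cite{Sab} need not appear at any order, even on a branch defined by finitely many conditions.

\end{document}
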